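\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Theorem I}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dP}{\mathbb P}
\newcommand{\dE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\title{From path matching to the threshold of local graph alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

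\begin{document}
\maketitle

\begin{abstract}
We study partial alignment of correlated \ER{} graphs with constant mean degree $\lambda$ and correlation $s$. For every $\lambda>1$ we determine the threshold $s_c(\lambda)$ above which comparing neighborhoods aligns a positive fraction of the vertices with a vanishing fraction of mismatches. It is given by the moments of order $p\in[1,2]$ of a likelihood ratio on trees. Above it, an algorithm running in time $n^{2+o(1)}$ recovers almost all of the 2-core of the intersection graph, and for $s<1$ no estimator with $o(n)$ mismatches recovers a larger fraction. We prove that $s_c(\lambda)\le\max(1/\lambda,0.82)$ for all $\lambda$, and that $s_c(\lambda)$ equals Otter's threshold $\sqrt\alpha$ as soon as $\lambda$ exceeds an absolute constant. The natural guess $s_c(\lambda)=\max(1/\lambda,\sqrt\alpha)$ is however false: it fails on an interval around $\lambda=1/\sqrt\alpha$.
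\end{abstract}

\noindent\textbf{Keywords:} graph alignment, tree correlation testing, \ER{} random graphs, Otter's constant

\section*{Introduction}

Graph alignment is the task of recovering a hidden correspondence between the vertices of two similar graphs. It arises, for example, when a social network is de-anonymized from a noisy labeled copy \cite{NS}. The reference model is the correlated \ER{} model $ERC(n,\lambda/n,s)$. Two graphs $G_1,G_2'$ are drawn on $[n]$, independently over pairs of vertices. A pair is an edge of both graphs with probability $\lambda s/n$, of $G_1$ only with probability $\lambda(1-s)/n$, and of $G_2'$ only with probability $\lambda(1-s)/n$. One observes $G_1$ and the graph $G_2$ obtained by relabeling $G_2'$ with a uniform permutation $\sigma$.

A \emph{matching} is a set $\cS\subset V(G_1)\times V(G_2)$ in which no vertex is used twice. A pair $(i,u)$ is \emph{correct} if $u=\sigma(i)$, and is a \emph{mismatch} otherwise. For constant $\lambda$ and $s$, the goal is to find $\Omega(n)$ correct pairs with $o(n)$ mismatches.

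Ganassali and Massouli\'e \cite{GM} achieved this in polynomial time for $\lambda$ slightly above $1$ and $s$ close to $1$, by comparing the neighborhoods of $i$ and $u$. Two obstructions have since been identified. If $\lambda s\le1$, no estimator succeeds \cite{GLM21}. If $s\le\sqrt\alpha$, where $\alpha\approx0.3383$ is Otter's constant, the underlying test between correlated and independent trees fails \cite{GMS}. The first obstruction was known to be sharp for $\lambda\le1.178$ \cite{GLM24,GMS}. The second was known to be sharp in the limit $\lambda\to\infty$: for each $s>\sqrt\alpha$, efficient alignment is possible when $\lambda\ge\lambda(s)$ \cite{GMS,MWXY23}. To our knowledge, the threshold was not known for any fixed $\lambda$ outside the first interval.

\subsection*{Objectives and main result}

We determine the threshold for all $\lambda$, and the number of vertices that can be matched above it. Let $L_d$ be the likelihood ratio of two correlated Poisson Galton--Watson trees against two independent ones, both observed down to depth $d$. Let $\dE_0$ denote expectation in the independent model (see Section~\ref{sec:trees}). Define
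\begin{equation}\label{eq:m}
m(p):=\lambda^{2-p}s^p\,\sup_d\dE_0\big[L_d^p\big],\qquad
s_c(\lambda):=\inf\big\{s\in(0,1]:\ m(p)>1\text{ for all }p\in[1,2]\big\}.
\end{equation}
The condition at $p=1$ is $\lambda s>1$, and the condition at $p=2$ is $s>\sqrt\alpha$.

Let $\theta(x)$ be the survival probability of a Galton--Watson tree with offspring $\Poi(x)$, and let $\kappa(x):=\dP(\Poi(x\theta(x))\ge2)$. The 2-core of the intersection graph $G_1\cap G_2'$ has $(\kappa(\lambda s)+o(1))n$ vertices with high probability \cite{Pittel}.

\begin{mainthm}
Consider the model $ERC(n,\lambda/n,s)$ with fixed $\lambda>1$ and $s\in(0,1]$.
\begin{enumerate}
\item[(a)] If $s>s_c(\lambda)$, then with high probability Algorithm 1 performs $n^{2+o(1)}$ arithmetic operations and returns a matching with at least $(\kappa(\lambda s)-o(1))n$ correct pairs and at most $n^{o(1)}$ mismatches. For $s<1$, the constant $\kappa(\lambda s)>0$ is optimal among all estimators with $o(n)$ mismatches.
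\item[(b)] If $s\le s_c(\lambda)$, every local test (Definition~\ref{def:local}) that accepts $\Omega(n)$ correct pairs in expectation also accepts $\Omega(n^2)$ mismatches in expectation.
\item[(c)] The function $s_c$ is continuous, and for every $\lambda>1$,
\[
\max(1/\lambda,\sqrt\alpha)\ \le\ s_c(\lambda)\ \le\ \max(1/\lambda,\,0.82).
\]
There is an absolute constant $\lambda_1$ such that $s_c(\lambda)=\sqrt\alpha$ for all $\lambda\ge\lambda_1$. On an open interval containing $1/\sqrt\alpha$, one has $s_c(\lambda)>\max(1/\lambda,\sqrt\alpha)$.
\end{enumerate}
\end{mainthm}

In particular, for $s\ge0.82$ partial alignment is easy whenever it is possible. For $\lambda\ge\lambda_1$ it is easy all the way down to Otter's threshold. Near $\lambda=1/\sqrt\alpha$ there is an open set of parameters on which both known obstructions are absent and local tests still fail. Part (b) concerns local tests only: we prove no lower bound for general polynomial-time algorithms.

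\subsection*{Paper organization}

Section~\ref{sec:trees} solves the testing problem on trees and proves part (c). Section~\ref{sec:graphs} describes the algorithm and gives parts (a) and (b). The longer proofs are outlined in these sections and written in full in Appendices~\ref{app:trees} and~\ref{app:graphs}.

\subsection*{Related work}

The closest works are \cite{GLM24} and \cite{GMS}. The first introduced the algorithm MPAlign and proved that it finds $\Omega(n)$ correct pairs whenever the tree problem admits a one-sided test. It also showed that, for $\lambda s>1$, such a test exists if and only if the Kullback--Leibler divergence is unbounded in $d$. The second diagonalized the likelihood ratio and identified Otter's threshold. We use both results. The threshold curve was estimated numerically in \cite{PSSZ}; see also \cite{MS}. The paper \cite{MM} treats an asymmetric model, and \cite{CWY1,CWY2} obtain near-quadratic algorithms for diverging degrees.

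Partial recovery is information-theoretically possible for $\lambda s>1$ \cite{DD}. The role of the 2-core appears in \cite{Du,Vassaux}. These papers bound the overlap of computationally unrestricted estimators, and leave open the status of the trees attached to the 2-core. Correlation between the two graphs can be detected efficiently for $s>\sqrt\alpha$ and any $\lambda$ \cite{MWXY24}. Below $\sqrt\alpha$ there is low-degree evidence of hardness \cite{DDL,Li}.

Several tools are borrowed. Comparing dangling trees is due to \cite{GM}, and using three of them to \cite{GLM24}. Matching along paths between known pairs is a form of seeded matching, as in \cite{MX}. The exchange of tree components in our converse adapts an idea of \cite{GLM21}. Our test on trees is a second-moment statistic of Kesten--Stigum type \cite{KS}. Criteria that optimize over a fractional moment are classical for branching random walks \cite{Biggins} and for localization on trees \cite{AAT}. The damping in Appendix~\ref{app:otter} is a parking process on a critical tree, as studied in \cite{CH}.

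\subsection*{Notations}

Trees are rooted, and are considered up to isomorphism. We write $\cX_d$ for the set of finite trees of depth at most $d$, and $|\beta|$ for the number of vertices of $\beta$. The \emph{root subtrees} of a tree are the subtrees of the children of its root. Otter's constant is the radius of convergence of $\sum_\beta x^{|\beta|}$, the sum being over all finite trees, and it satisfies \cite{Otter,FS}
\begin{equation}\label{eq:otter}
\sum_\beta\alpha^{|\beta|}=1.
\end{equation}
We write $\cB_G(i,r)$ for the rooted subgraph of $G$ induced by the ball of radius $r$ around $i$.

\section{Path matching in trees}\label{sec:trees}

\subsection{Models of random trees}

Let $\mu$ be the law of a Galton--Watson tree with offspring $\Poi(\lambda)$. Under $\dP_0$, the trees $\cT,\cT'$ are independent with law $\mu$.

Under $\dP_1$, we first draw an \emph{intersection tree} $\cT_\cap$ with offspring $\Poi(\lambda s)$. To obtain $\cT$, each vertex of $\cT_\cap$ receives $\Poi(\lambda(1-s))$ further children, which carry independent trees of law $\mu$. The tree $\cT'$ is obtained from $\cT_\cap$ in the same way, independently. Only the shapes of $\cT$ and $\cT'$ are observed.

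A \emph{one-sided test} is a sequence of events $A_d$, depending on the first $d$ levels, such that $\dP_0(A_d)\to0$ and $\liminf\dP_1(A_d)>0$.

We often use the Mecke formula \cite{LP}. It says that summing over ordered $k$-tuples of distinct root subtrees of $\cT$ produces a factor $\lambda^k$, and makes these subtrees and the rest of $\cT$ independent with law $\mu$. Under $\dP_1$ the same holds for children in $\cT_\cap$, with factor $(\lambda s)^k$ and independent pairs of law $\dP_1$.

\subsection{Recursive computation of the likelihood ratio}

Let $L_d$ be the likelihood ratio of $\dP_1$ against $\dP_0$ on the first $d$ levels. It is a martingale under $\dP_0$. We use three known facts.

First, if $t,t'$ have root subtrees $t_1,\dots,t_k$ and $t'_1,\dots,t'_{k'}$, then $L_0=1$ and \cite{GLM24,PSSZ}
\begin{equation}\label{eq:rec}
L_{d+1}(t,t')=e^{\lambda s}\sum_{\fm}(1-s)^{k+k'-2|\fm|}\prod_{(i,j)\in\fm}\frac s\lambda L_d(t_i,t'_j),
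\end{equation}
where $\fm$ ranges over the partial matchings between $[k]$ and $[k']$.

Second, by \cite[Theorem 4]{GMS}, there are orthonormal functions $f_\beta\in L^2(\mu)$, not depending on $s$, such that for $s<1$,
\begin{equation}\label{eq:diag}
L_d(t,t')=\sum_{\beta\in\cX_d}s^{|\beta|-1}f_\beta(t)f_\beta(t'),\qquad
\dE_0L_d^2=\sum_{\beta\in\cX_d}s^{2(|\beta|-1)}<\infty.
\end{equation}

Third, by \cite[Theorem 1]{GLM24}, if $\lambda s>1$ and a one-sided test exists, then
\begin{equation}\label{eq:growth}
\dP_1\Big(\liminf_{d\to\infty}(\lambda s)^{-d}\log L_d>0\Big)\ge\theta(\lambda s).
\end{equation}

\begin{lemma}\label{lem:finite}
The measure $A\mapsto\dP_1((\cT,\cT')\in A,\ \cT_\cap\text{ finite})$ is absolutely continuous with respect to $\dP_0$. Consequently, if $\lambda s>1$ and a one-sided test exists, the event in \eqref{eq:growth} holds almost surely on $\{\cT_\cap\text{ infinite}\}$.
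\end{lemma}

\begin{proof}
If $\cT_\cap$ has no vertex at depth $h$, the subtrees rooted at depth $h$ are conditionally independent with law $\mu$, as under $\dP_0$. Hence $\dP_1(A,\ \cT_\cap\text{ has depth}<h)\le\dE_0[L_h\one_A]$, which gives the first claim. The event in \eqref{eq:growth} is $\dP_0$-null by martingale convergence. So it is almost surely contained in $\{\cT_\cap\text{ infinite}\}$, an event of probability $\theta(\lambda s)$.
\end{proof}

\subsection{An exact criterion for the testing problem}

Set $m_d(p):=\lambda^{2-p}s^p\dE_0L_d^p$. By Jensen's inequality, $m_d(p)$ increases with $d$ to the quantity $m(p)$ of \eqref{eq:m}. Moreover $m(1)=\lambda s$ and $m(2)=\sum_\beta s^{2|\beta|}$.

\begin{theorem}\label{thm:crit}
Let $\lambda>0$ and $s\in(0,1]$.
\begin{enumerate}
\item[(i)] If $m(p)>1$ for every $p\in[1,2]$, a one-sided test exists. The set of such $(\lambda,s)$ is relatively open.
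\item[(ii)] Otherwise, the law of $(\cT,\cT')$ under $\dP_1$ is absolutely continuous with respect to $\dP_0$, and no one-sided test exists.
\end{enumerate}
\end{theorem}

\paragraph{Proof outline.}
We match a path of $\cT$ with a path of $\cT'$ when the trees hanging off them have a prescribed joint empirical distribution. For paths of a fixed length, let $n_1$ be the mean number of paths of $\cT_\cap$ matched with themselves, and let $n_0$ be the mean number of matched pairs under $\dP_0$. A signed count over concatenations of matched paths gives a test as soon as $n_1>1$ and $n_1^2>n_0$. Tilting $\dP_1$ at the minimizer of a finite truncation of $m$ achieves both inequalities. See Appendix~\ref{app:crit}.

\begin{cor}\label{cor:thr}
For $s<1$, the ratio $m(p)/s^p$ is nondecreasing in $s$. For $\lambda>1$, a one-sided test exists if and only if $s>s_c(\lambda)$, and $s_c(\lambda)\ge\max(1/\lambda,\sqrt\alpha)$.
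\end{cor}

\begin{proof}
Indicate the correlation by a superscript. For $r,s<1$, \eqref{eq:diag} gives
\[
L_d^{(rs)}(t,t')=\int L_d^{(s)}(t,t'')\,L_d^{(r)}(t'',t')\,\mu(dt'').
\]
The kernel $L_d^{(r)}$ is nonnegative and has $\mu$-mean one in each variable, so Jensen's inequality gives the monotonicity. For $s=1$ we have $m(p)\ge\lambda^{2-p}\dE_0L_1^p>1$. The set of $s$ satisfying (i) is therefore an interval containing $1$, open in $(0,1]$. The lower bound comes from $p=1$ and $p=2$, using \eqref{eq:otter}.
\end{proof}

\subsection{A bound valid for all degrees}

\begin{theorem}\label{thm:unif}
If $\lambda s>1$ and $\dE_1\log L_d>2\log(1/s)$ for some $d$, then $s>s_c(\lambda)$. Moreover,
\begin{equation}\label{eq:KL1}
\dE_1\log L_1\ge-\frac12\log\Big(1-\frac{s^2}{1+1/(4\lambda)}\Big)\qquad\text{for }s<1.
\end{equation}
Consequently, $s_c(\lambda)\le\max(1/\lambda,0.82)$ for all $\lambda>1$.
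\end{theorem}

\begin{proof}
Since $\dE_0L_d^p=\dE_1L_d^{p-1}$, Jensen's inequality gives
\[
\log m_d(p)\ge(2-p)\log(\lambda s)+(p-1)\big(2\log s+\dE_1\log L_d\big).
\]
This proves the first claim. Inequality \eqref{eq:KL1} is proved in Appendix~\ref{app:KL}. If $\lambda s>1$, then $1/(4\lambda)<s/4$, so it suffices that $s^4+s^2/(1+s/4)>1$. The left side increases with $s$, and exceeds $0.452+0.558$ at $s=0.82$.
\end{proof}

\subsection{Large degrees}

\begin{theorem}\label{thm:otter}
There is an absolute constant $\lambda_1$ such that, for $\lambda\ge\lambda_1$ and $s=\sqrt\alpha$, one has $m(p)\ge1$ for all $p\in[1,2]$. Hence $s_c(\lambda)=\sqrt\alpha$ for all $\lambda\ge\lambda_1$.
\end{theorem}

\paragraph{Proof outline.}
At $s=\sqrt\alpha$ we have $m(2)=1$, so we need $\sup_d\dE_0L_d^{2-r}\ge\alpha^{-1}e^{-Cr}$ with $C$ independent of $\lambda$. We multiply the terms of \eqref{eq:diag} by factors $e^{-H(\beta)}$. The function $H$ is large enough for the damped sum to be bounded in $L^2(\dP_1)$, and yet has finite mean under the critical law $\alpha^{|\beta|}$. Interpolating between $L^2(\dP_0)$ and $L^2(\dP_1)$ then gives the bound. See Appendix~\ref{app:otter}.

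\subsection{Intermediate degrees}

\begin{theorem}\label{thm:stab}
Fix $p\in(1,2)$. The set of $(\lambda,s)\in(0,\infty)\times(0,1)$ such that $m(p)<1$ is open.
\end{theorem}

\paragraph{Proof outline.}
We expand \eqref{eq:rec} in the increment $L_{d+1}-L_d$. In $L^p$, the $k$-fold iterate of the linear part has norm at most $4\,m(p)^{k/p}$, and the remainder is quadratic. So once one increment is small, all later ones decay geometrically. This condition involves a single finite depth, and therefore survives a small change of parameters. See Appendix~\ref{app:stab}.

\begin{cor}\label{cor:corner}
The function $s_c$ is continuous on $(1,\infty)$. For all $\lambda$ close enough to $1/\sqrt\alpha$, one has $s_c(\lambda)>\max(1/\lambda,\sqrt\alpha)$.
\end{cor}

\begin{proof}
Upper semicontinuity follows from the openness in Theorem~\ref{thm:crit}(i). If $s<s_c(\lambda)$, Corollary~\ref{cor:thr} gives $m(p)<1$ for some $p\in[1,2]$. This persists when $\lambda$ is perturbed, by Theorem~\ref{thm:stab} if $1<p<2$ and by the explicit formulas if $p\in\{1,2\}$. So $s_c$ is also lower semicontinuous.

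Now take $\lambda=1/\sqrt\alpha$ and $s=\sqrt\alpha$. Then $L_d$ converges in $L^2(\dP_0)$ to a limit $L$ with $\dE_0L=1$ and $\dE_0L^2=1/\alpha$. This limit is not constant, and it is positive because of the term $\fm=\varnothing$ in \eqref{eq:rec}. The Cauchy--Schwarz inequality is therefore strict:
\[
m(3/2)=\sqrt\alpha\;\dE_0L^{3/2}<\sqrt\alpha\,\big(\dE_0L\;\dE_0L^2\big)^{1/2}=1.
\]
By Theorem~\ref{thm:stab}, $s_c(1/\sqrt\alpha)>\sqrt\alpha$. We conclude by continuity.
\end{proof}

Corollaries~\ref{cor:thr} and~\ref{cor:corner} and Theorems~\ref{thm:unif} and~\ref{thm:otter} prove Theorem I(c).

\begin{remark}\label{rem:plateau}
By Corollary~\ref{cor:thr} and Theorem~\ref{thm:stab}, $s_c(\lambda)=\sqrt\alpha$ if and only if $m\ge1$ on $[1,2]$ at $s=\sqrt\alpha$. There $\log m$ is convex and vanishes at $p=2$. So the condition is that its left derivative at $2$ is nonpositive. With $L=\lim L_d$ taken at $s=\sqrt\alpha$, it reads $\alpha\,\dE_0[L^2\log L]\le\log(\lambda/\sqrt\alpha)$.
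\end{remark}

\section{Sparse graph alignment}\label{sec:graphs}

Except in the proof of Theorem~\ref{thm:opt}, we label the vertices so that $\sigma$ is the identity. We write $G_\cap$ and $G_\cup$ for the intersection and the union of $G_1$ and $G_2'$.

\subsection{The algorithm, main results}

Set $d=\lceil(\log\log n)^2\rceil$. For an oriented edge $i\to j$ of a graph $G$, its \emph{branch} is the ball $\cB_{G\setminus\{i\}}(j,d)$. An oriented edge of $G_1$ and an oriented edge of $G_2$ \emph{agree} if their branches $t,t'$ are trees with at most $n^{1/3}$ vertices and $L_d(t,t')\ge n^5$.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{Algorithm 1.} Input: $G_1$, $G_2$, $\lambda$, $s$.
\begin{enumerate}
\item Call $(i,u)$ an \emph{anchor} if $i$ has distinct neighbors $j_1,j_2,j_3$ in $G_1$, and $u$ has distinct neighbors $v_1,v_2,v_3$ in $G_2$, such that $i\to j_k$ and $u\to v_k$ agree for $k=1,2,3$.
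\item For all self-avoiding paths $(x_0,\dots,x_\ell)$ in $G_1$ and $(x'_0,\dots,x'_\ell)$ in $G_2$ with $\ell\le d$, such that $(x_0,x_0')$ and $(x_\ell,x'_\ell)$ are anchors, put all the pairs $(x_k,x'_k)$ in $\cS$.
\item Delete simultaneously all pairs that share a vertex with another pair, and return $\cS$.
\end{enumerate}}}
\medskip

\begin{theorem}\label{thm:algo}
Let $\lambda>1$ and $s>s_c(\lambda)$. With high probability, Algorithm 1 performs $n^{2+o(1)}$ arithmetic operations, returns at most $n^{o(1)}$ mismatches, and correctly matches all but $o(n)$ vertices of the 2-core of $G_\cap$.
\end{theorem}

\begin{theorem}\label{thm:opt}
Let $\lambda>0$ and $s\in(0,1)$. If an estimator returns a matching with $o(n)$ mismatches with high probability, then with high probability it returns at most $(\kappa(\lambda s)+o(1))n$ correct pairs.
\end{theorem}

These two theorems give Theorem I(a). Part (b) concerns the following class, which contains the algorithm of \cite{GM} and Steps 1--2 above.

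\begin{defi}\label{def:local}
A \emph{local test} accepts $(i,u)$ if and only if $(\cB_{G_1}(i,r),\cB_{G_2}(u,r))\in A_n$. Here $A_n$ is any set of pairs of isomorphism classes of rooted graphs, and $r\le c\log n$ for a constant $c$ with $c\log(\lambda(2-s))<1/2$.
\end{defi}

\begin{prop}\label{prop:local}
Let $\lambda>1$ and $s\le s_c(\lambda)$. For each $\eps>0$ there is $\delta>0$ such that, for $n$ large, a local test accepting at least $\eps n$ correct pairs in expectation accepts at least $\delta n^2$ mismatches in expectation.
\end{prop}

\subsection{Proof strategy}

We use the standard coupling of neighborhoods with trees \cite{GM,GLM24}. Color each edge of $G_\cup$ by the graphs that contain it. For $r$ as in Definition~\ref{def:local}, the balls of radius $r$ around one or two given vertices coincide, with probability $1-o(1)$, with independent colored Poisson Galton--Watson trees. In these trees each vertex has $\Poi(\lambda s)$ children through common edges, and $\Poi(\lambda(1-s))$ children through each of the two other colors. We also use the resulting law of large numbers for properties of balls of fixed radius.

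\begin{proof}[Proof of Proposition~\ref{prop:local}]
By the coupling, a correct pair is accepted with probability $\dP_1(A_n)+o(1)$, and a given mismatch with probability $\dP_0(A_n)+o(1)$. By Theorem~\ref{thm:crit}(ii), $\dP_1(A_n)\ge\eps/2$ forces $\dP_0(A_n)$ to be at least a positive constant depending only on $\eps,\lambda,s$.
\end{proof}

\paragraph{Proof strategy for Theorems~\ref{thm:algo} and~\ref{thm:opt}.}
With high probability, two disjoint branches never agree. This confines all mismatches to the vicinity of short cycles. On the other hand, by Lemma~\ref{lem:finite}, a typical vertex of the 2-core lies on a short path between two correct anchors. For the converse, a typical vertex outside the 2-core lies in a small tree attached by at most one edge. Exchanging this tree with an isolated copy divides the posterior weight by $O(n)$, and there are $\Omega(n)$ copies. So such a vertex cannot be matched with confidence. See Appendix~\ref{app:graphs}.

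\section{Conclusion}

The moments of order $p\in[1,2]$ of the tree likelihood ratio decide exactly when local tests align sparse correlated graphs. The exponent $p=1$ is decisive for small $\lambda$, the exponent $p=2$ for large $\lambda$, and intermediate exponents in between.

Three questions remain. We have no closed form for $s_c$ in the intermediate range. Our constant $\lambda_1$ is effective but very large, and Remark~\ref{rem:plateau} characterizes its best value without evaluating it. Finally, it is conjectured in \cite{GLM24} that no polynomial-time algorithm succeeds when the tree test fails. If so, Corollary~\ref{cor:corner} exhibits a region where alignment is possible but hard, although detecting the correlation is easy.

\appendix

\section{Detailed proofs for Section~\ref{sec:trees}}\label{app:trees}

\subsection{Proof of Theorem~\ref{thm:crit}}\label{app:crit}

For (ii), if $m(p)\le1$ for some $p>1$, the martingale $L_d$ is bounded in $L^p$ and hence uniformly integrable. If $m(1)=\lambda s\le1$, then $\cT_\cap$ is almost surely finite and Lemma~\ref{lem:finite} applies. We now prove (i).

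\paragraph{Step 1: reduction to a finite set.}
For a finite set $F\subset\cX_d^2$ on which $L_d>0$, put
\[
m_F(p):=\lambda^{2-p}s^p\sum_{z\in F}\dP_0(z)L_d(z)^p.
\]
This is continuous in $(\lambda,s,p)$, and $m_d=\sup_Fm_F$. The sets $\{p:m_d(p)>1\}$ are thus open, increase with $d$, and cover $[1,2]$. By compactness, one of them equals $[1,2]$. Fix this $d$. The same argument gives an $F$ with $\min_{[1,2]}m_F>1$. This inequality is an open condition on $(\lambda,s)$, which proves the openness claim.

\paragraph{Step 2: matching paths.}
Let $q\in[0,1]$ minimize the smooth function
\[
\psi(q):=\log m_F(1+q)=\log(\lambda s)-q\log(\lambda/s)+\log\sum_{z\in F}\dP_1(z)L_d(z)^q.
\]
Then $\psi(q)>0$, $q\psi'(q)\le0$ and $(1-q)\psi'(q)\ge0$. Let $\nu$ be the probability on $F$ proportional to $\dP_1L_d^q$. A direct computation gives
\begin{equation}\label{eq:tilt}
\begin{aligned}
\log(\lambda s)-\KL(\nu\|\dP_1)&=\psi(q)-q\psi'(q),\\
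\KL(\nu\|\dP_0)-\KL(\nu\|\dP_1)&=\nu(\log L_d)=\psi'(q)+\log(\lambda/s).
\end{aligned}
\end{equation}

Let $h=\ell+d$. Consider a vertex $x$ at depth $h$ of $\cT$, with ancestors $x_0,\dots,x_h=x$. For $0\le k<\ell$, its $k$-th \emph{side tree} is the subtree of $x_k$, with the subtree of $x_{k+1}$ removed, cut at depth $d$. Choose empirical distributions $\nu_\ell$ of $\ell$ points of $F$ such that $\nu_\ell\to\nu$. Say that $x\in\cT$ and $y\in\cT'$, both at depth $h$, are \emph{matched} if their $\ell$ pairs of side trees have empirical distribution $\nu_\ell$. This depends only on the first $h$ levels.

Let $n_0$ be the mean number of matched pairs under $\dP_0$. Let $n_1$ be the mean number, under $\dP_1$, of $x\in\cT_\cap$ such that $(x,x)$ is matched. The Mecke formula, applied along the paths, makes the pairs of side trees i.i.d. By Stirling's formula,
\[
n_0=\lambda^{2h}e^{-\ell\,\KL(\nu\|\dP_0)+o(\ell)},\qquad
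n_1=(\lambda s)^he^{-\ell\,\KL(\nu\|\dP_1)+o(\ell)}.
\]
By \eqref{eq:tilt}, as $\ell\to\infty$,
\[
\tfrac1\ell\log n_1\to\psi(q)-q\psi'(q)>0,\qquad
\tfrac1\ell\log(n_1^2/n_0)\to\psi(q)+(1-q)\psi'(q)>0.
\]
We can thus fix $\ell$ and a number $\gamma$ such that $n_1>1$ and $\sqrt{n_0}<\gamma<n_1$.

\paragraph{Step 3: the test.}
Let $\cG_0$ consist of the pair of roots. Let $\cG_{k+1}$ be the union, over $(x,y)\in\cG_k$, of the matched pairs in the subtrees of $x$ and $y$. Then $\cG_k$ depends on the first $kh$ levels, and $\dE_0|\cG_k|=n_0^k$.

Under $\dP_1$, the number $Y_k$ of $x\in\cT_\cap$ with $(x,x)\in\cG_k$ is a Galton--Watson process with mean $n_1>1$ and finite variance. By the Paley--Zygmund inequality, there is $\delta>0$ such that $\dP_1(Y_k\ge\delta n_1^k)\ge\delta$ for all $k$.

For $x\in\cT$ put $\xi_x=\one\{x\text{ has no child in }\cT\}-e^{-\lambda}$, and define $\xi'_y$ likewise for $\cT'$. Set
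\[
U_k:=\sum_{(x,y)\in\cG_k}\xi_x\xi'_y,\qquad
A:=\{|\cG_k|>\gamma^{2k}\}\cup\{U_k>\gamma^k\}.
\]
Under $\dP_0$, the terms of $U_k$ are orthogonal given the first $kh$ levels. Hence $\dE_0U_k^2\le n_0^k$, and $\dP_0(A)\le2n_0^k\gamma^{-2k}\to0$.

Under $\dP_1$, condition on the first $kh$ levels of $\cT$, $\cT'$ and $\cT_\cap$. The marks of distinct vertices of $\cT\cup\cT'$ are independent and centered. For $x\in\cT_\cap$, the product $\xi_x\xi'_x$ has mean $\rho=e^{-\lambda(2-s)}-e^{-2\lambda}>0$. So $U_k$ has conditional mean $\rho Y_k$. The term indexed by $(x,y)$ is uncorrelated with all others, except possibly the one indexed by $(y,x)$. The conditional variance is therefore at most $2|\cG_k|$.

On the event $\{Y_k\ge\delta n_1^k\}$, either $|\cG_k|>\gamma^{2k}$, or Chebyshev's inequality bounds the conditional probability of $\{U_k\le\gamma^k\}$ by
\[
2\gamma^{2k}/(\rho\delta n_1^k-\gamma^k)^2\longrightarrow0.
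\]
Thus $\liminf_k\dP_1(A)\ge\delta$. At each depth we use the largest $k$ for which $A$ is observable. \qed

\subsection{Proof of inequality \eqref{eq:KL1}}\label{app:KL}

Let $X,X'$ be the root degrees, and let the correlation be $r\in(0,s]$. Given $X$, the variable $X'$ is the sum of independent $\mathrm{Bin}(X,r)$ and $\Poi(\lambda(1-r))$ variables, and symmetrically. This is the law at time $\log(1/r)$ of an M/M/$\infty$ queue started at $X$.

Write $L=L_1^{(r)}(X,X')$ and $L^+=L_1^{(r)}(X,X'+1)$. The entropy dissipation formula for this queue \cite{Chafai}, averaged over $X$, gives
\[
\dE_1\log L_1^{(s)}=\int_0^sJ(r)\frac{dr}r,\qquad
J(r):=\lambda\,\dE_0\big[(L^+-L)(\log L^+-\log L)\big].
\]
The logarithmic mean is at most the arithmetic mean. So for any $\varphi=\varphi(X,X')$, the Cauchy--Schwarz inequality gives
\[
\big(\lambda\dE_0[\varphi\,(L^+-L)]\big)^2\le J(r)\cdot\tfrac12\lambda\,\dE_0[\varphi^2(L^++L)].
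\]
Take $\varphi=R-r/2$, where $R=X-\lambda-r(X'-\lambda)$. At correlation $r$,
\[
\dE_1[R\mid X']=0,\qquad\dE_1[R^2\mid X']=r(1-r)X'+\lambda(1-r).
\]
Also $\lambda\dE_0[g(X,X')L^+]=\dE_1[X'g(X,X'-1)]$ for any polynomial $g$. Hence
\begin{align*}
\lambda\dE_0[\varphi\,(L^+-L)]&=\dE_1[X'(R+r/2)]-\lambda\dE_1[R-r/2]=\lambda r,\\
\tfrac12\lambda\,\dE_0[\varphi^2(L^++L)]&=\tfrac12\dE_1[X'(R+r/2)^2]+\tfrac12\lambda\dE_1[(R-r/2)^2]\\
&=\lambda^2(1-r^2)+\tfrac14\lambda(2r-r^2).
\end{align*}
Since $2r-r^2\le1$, we get $J(r)\ge r^2/(1+1/(4\lambda)-r^2)$. Integrating gives \eqref{eq:KL1}. \qed

\subsection{Proof of Theorem~\ref{thm:otter}}\label{app:otter}

\paragraph{Step 1: the orthonormal basis.}
We recall the construction of \cite{GMS} in the form we need. The root subtrees of $\cT$ form a Poisson process $\eta$ of intensity $\lambda\mu$. Put
\[
\cE(\varphi):=e^{-\lambda\mu(\varphi)}\prod_{t\in\eta}(1+\varphi(t)).
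\]
For the one-vertex tree, $f_\beta=1$. If $\beta$ has root subtrees $\vec\gamma=(\gamma_1,\dots,\gamma_k)$, let $N_\gamma$ be the multiplicity of $\gamma$ among them. Let $F_{\vec\gamma}$ be the coefficient of $z_1\cdots z_k$ in $\cE(\lambda^{-1/2}\sum_iz_if_{\gamma_i})$, and set $f_\beta=F_{\vec\gamma}/(\prod_\gamma N_\gamma!)^{1/2}$. By induction, $f_\beta$ has finite moments of all orders, and depends on the first $d$ levels if $\beta\in\cX_d$.

The exponential formula for Poisson processes gives, as identities of formal series,
\begin{align}
\dE_1\big[\cE(\varphi)(\cT)\,\cE(\psi)(\cT')\big]&=\exp\big(\lambda s\,\dE_1[\varphi(\cT)\psi(\cT')]\big),\label{eq:two}\\
\mu\big(\cE(\varphi)\cE(\psi)\cE(\chi)\big)&=\exp\big(\lambda\,\mu(\varphi\psi+\varphi\chi+\psi\chi+\varphi\psi\chi)\big).\label{eq:three}
\end{align}
By induction, \eqref{eq:two} gives $\dE_1[f_\beta(\cT)f_{\beta'}(\cT')]=s^{|\beta|-1}\one_{\beta=\beta'}$. The case $s=1$ is orthonormality. Completeness is the Wiener--It\^o decomposition \cite{LP}. So \eqref{eq:diag} holds with these functions.

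Write $\langle\beta_0,\beta_1,\beta_2\rangle:=\mu(f_{\beta_0}f_{\beta_1}f_{\beta_2})$. Consider three tuples of lengths $j,k,l$. A \emph{diagram} is a partition of their $j+k+l$ positions into blocks of size two or three, each block containing at most one position from each tuple. Extracting a coefficient in \eqref{eq:three} gives
\begin{equation}\label{eq:diagram}
\mu\big(F_{\vec\gamma}F_{\vec\gamma'}F_{\vec\gamma''}\big)=\sum_{\text{diagrams}}\ \prod_{\text{pairs}}\one\{\text{the two trees are equal}\}\prod_{\text{triples}}\lambda^{-1/2}\langle\text{the three trees}\rangle.
\end{equation}

\paragraph{Step 2: the damping.}
From now on $s=\sqrt\alpha$. By \eqref{eq:otter}, $\pi(\beta):=\alpha^{|\beta|}$ is a probability on finite trees. Let
\[
y(k):=\log\big(2^{k+1}(k+1)16^k((2k)!)^2\big),
\]
so that $0\le y(k)=O((k+1)^2)$. Given $c>0$, define recursively
\[
H(\beta):=y(k)+\sum_{i=1}^k(H(\gamma_i)-c)_+,
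\]
where $\gamma_1,\dots,\gamma_k$ are the root subtrees of $\beta$.

\begin{lemma}\label{lem:park}
There is an absolute constant $c$ for which $\dE_\pi H\le c+1$.
\end{lemma}

\begin{proof}
Below, $C$ denotes absolute constants that do not depend on $c$. Since $\pi(\beta)=\alpha\prod_\gamma\pi(\gamma)^{N_\gamma}$, the $N_\gamma$ are independent under $\pi$, with $\pi(N_\gamma\ge j)=\pi(\gamma)^j$. As $\pi(\gamma)\le\alpha$, the root degree $K=\sum_\gamma N_\gamma$ has all moments.

Let $H_0=0$, $\varphi_d=(H_d-c)_+$, and
\[
H_{d+1}=y(K)+S_d,\qquad S_d:=\sum_\gamma N_\gamma\varphi_d(\gamma).
\]
Then $H_d$ increases to $H$. Summing $y$ over the vertices gives $H(\gamma)\le C|\gamma|^2$, so $\varphi_d(\gamma)\pi(\gamma)\le C$. Put $u_d=\dE_\pi\varphi_d$ and $v_d=\dE_\pi\varphi_d^2$. Then $\dE_\pi S_d\le Cu_d$, and
\[
\mathrm{Var}_\pi S_d=\sum_\gamma\frac{\varphi_d(\gamma)^2\pi(\gamma)}{(1-\pi(\gamma))^2}\le v_d+C\sum_\gamma\varphi_d(\gamma)^2\pi(\gamma)^2\le v_d+Cu_d.
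\]
By the memoryless property,
\[
\dE_\pi[y(K)N_\gamma]=\sum_{j\ge1}\pi(\gamma)^j\,\dE_\pi y(K+j)\le C\pi(\gamma),
\]
so $\dE_\pi[y(K)S_d]\le Cu_d$. Altogether,
\[
\dE_\pi H_{d+1}^2\le v_d+C_1(1+u_d)^2
\]
for an absolute constant $C_1$. In particular, all $v_d$ are finite.

On the other hand, $H_{d+1}^2\ge\varphi_{d+1}^2+2c\,\varphi_{d+1}$ and $v_{d+1}\ge v_d$. Therefore $2c\,u_{d+1}\le C_1(1+u_d)^2$. With $c=2C_1$, induction gives $u_d\le1$ for all $d$, and monotone convergence concludes.
\end{proof}

Fix this $c$, set $\lambda_1:=e^{2c+2}$, and let $\lambda\ge\lambda_1$.

\paragraph{Step 3: a third-moment bound.}
Put $w(\beta)=s^{|\beta|-1}e^{-H(\beta)}$ and
\[
M_N:=\sum_{\beta_0}\ \sum_{|\beta_1|,|\beta_2|\le N}s^{|\beta_0|-1}w(\beta_1)w(\beta_2)\langle\beta_0,\beta_1,\beta_2\rangle^2.
\]
We show by induction that $M_N\le1$, starting from $M_0=0$. Let
\[
a(\gamma):=s^{|\gamma|},\qquad b(\gamma):=s^{|\gamma|}e^{-(H(\gamma)-c)_+}\one_{|\gamma|\le N-1}.
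\]
If $\beta$ has root subtrees $\gamma_1,\dots,\gamma_k$, then
\[
s^{|\beta|-1}=\prod_ia(\gamma_i),\qquad w(\beta)\one_{|\beta|\le N}\le e^{-y(k)}\prod_ib(\gamma_i).
\]
Passing from trees to ordered tuples, we obtain
\[
M_N\le\sum_{j,k,l}\frac{e^{-y(k)-y(l)}}{j!\,k!\,l!}\sum_{\vec\gamma,\vec\gamma',\vec\gamma''}\ \prod_ia(\gamma_i)\prod_ib(\gamma'_i)\prod_ib(\gamma''_i)\ \mu\big(F_{\vec\gamma}F_{\vec\gamma'}F_{\vec\gamma''}\big)^2,
\]
where the tuples have lengths $j,k,l$.

The inner sum is the squared norm of \eqref{eq:diagram} in a weighted $\ell^2$ space. For a single diagram, this squared norm factorizes over the blocks. A pair contributes $\sum ab$ or $\sum b^2$, and both are at most $\sum a^2=1$. Since $b\le se^cw$, a triple contributes
\[
\lambda^{-1}\sum_{\gamma,\gamma',\gamma''}a(\gamma)b(\gamma')b(\gamma'')\langle\gamma,\gamma',\gamma''\rangle^2\le\lambda^{-1}s^3e^{2c}M_{N-1}\le1.
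\]
So each diagram has norm at most $1$. There is no diagram unless $j\le k+l$, and then there are at most $(2k+2l)!\le4^{k+l}(2k)!(2l)!$ of them. The triangle inequality gives
\[
M_N\le\sum_{k,l}e^{-y(k)-y(l)}(k+l+1)\big((2k+2l)!\big)^2\le\Big(\sum_ke^{-y(k)}(k+1)16^k((2k)!)^2\Big)^2=1.
\]

\paragraph{Step 4: interpolation.}
For complex $z$ with $0\le\mathrm{Re}\,z\le1$, put
\[
g_z(t,t'):=\sum_{|\beta|\le N}s^{|\beta|-1}e^{-zH(\beta)}f_\beta(t)f_\beta(t').
\]
The map $z\mapsto L_N^{z/2}g_z$ takes values in $L^2(\dP_0)$. It is bounded and continuous on the strip, and analytic inside.

When $\mathrm{Re}\,z=0$, its squared norm is at most $\sum_\beta\alpha^{|\beta|-1}=1/\alpha$. When $\mathrm{Re}\,z=1$, expanding $L_N$ by \eqref{eq:diag} shows that its squared norm $\dE_0[L_N|g_z|^2]$ is at most $M_N\le1$. By the three-lines theorem,
\[
\dE_0[L_N^rg_r^2]\le\alpha^{r-1}\qquad\text{for }r\in[0,1].
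\]
Next, by \eqref{eq:diag}, Jensen's inequality and Lemma~\ref{lem:park},
\[
\dE_0[L_Ng_r]=\sum_{|\beta|\le N}\alpha^{|\beta|-1}e^{-rH(\beta)}\ \xrightarrow[N\to\infty]{}\ \alpha^{-1}\dE_\pi e^{-rH}\ge\alpha^{-1}e^{-r(c+1)}.
\]
The Cauchy--Schwarz inequality $\dE_0[L_Ng_r]^2\le\dE_0[L_N^{2-r}]\,\dE_0[L_N^rg_r^2]$ now yields
\[
\sup_N\dE_0L_N^{2-r}\ge\alpha^{-1-r}e^{-2r(c+1)}.
\]
Since $s^2=\alpha$, this gives $m(2-r)\ge\big(\lambda e^{-2c-2}\alpha^{-3/2}\big)^r\ge1$.

Finally, for $\sqrt\alpha<s<1$, Corollary~\ref{cor:thr} gives $m(p)\ge(s/\sqrt\alpha)^p>1$ on $[1,2]$. Hence $s_c(\lambda)=\sqrt\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:stab}}\label{app:stab}

We start with a tensorized form of the von Bahr--Esseen inequality \cite{vBE}.

\begin{lemma}\label{lem:vbe}
Let $p\in(1,2)$, and let $\omega_1,\dots,\omega_N$ be independent. For $S\subset[N]$, let $F_S\in L^p$ be a function of $(\omega_i)_{i\in S}$ that has mean zero in each of these variables. Then
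\[
\dE\Big|\sum_SF_S\Big|^p\le\sum_S2^{|S|}\,\dE|F_S|^p.
\]
\end{lemma}

\begin{proof}
The derivative of $|u|^p$ is $(p-1)$-H\"older with constant $p2^{2-p}$. Hence
\[
|u+v|^p\le|u|^p+p\,\mathrm{sgn}(u)|u|^{p-1}v+2|v|^p.
\]
Take for $v$ the sum of the terms with $N\in S$, and for $u$ the rest. Integrating over $\omega_N$ removes the middle term. Now apply induction on $N$ to $u$, and to $v$ conditionally on $\omega_N$.
\end{proof}

Write $\|\cdot\|$ for the norm of $L^p(\dP_0)$. Call a function of the first $d+1$ levels \emph{$d$-centered} if it has mean zero when level $d+1$ of either one of the two trees is resampled, all the rest being fixed.

The increment $D_d:=L_{d+1}-L_d$ is $d$-centered. Indeed, given the first $d$ levels of both trees, level $d+1$ of a single tree has the same law under $\dP_1$ as under $\dP_0$.

\paragraph{Step 1: expansion of the recursion.}
Insert $L_{d+1}=L_d+D_d$ in the recursion \eqref{eq:rec} for $L_{d+2}$, and expand the products. This gives
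\[
L_{d+2}(t,t')=\sum_{\fm}L_{d+1}(t\setminus\fm,t'\setminus\fm)\prod_{(i,j)\in\fm}\frac s\lambda D_d(t_i,t'_j),
\]
where $t\setminus\fm$ is $t$ without the root subtrees used by $\fm$. Hence $D_{d+1}=T_dD_d+R_d$, where
\[
(T_dB)(t,t'):=\frac s\lambda\sum_{i,j}B(t_i,t'_j)\,L_{d+1}(t\setminus i,t'\setminus j)
\]
and $R_d$ collects the terms with $|\fm|\ge2$. The function $R_d$ is $(d+1)$-centered.

\paragraph{Step 2: the linear part.}
Let $B$ be $i$-centered and $j>i$. Then
\[
T_{j-1}\cdots T_iB=\sum_{x,y}W(x,y)\,B(\cT_x,\cT'_y).
\]
Here $x$ and $y$ range over the vertices at depth $j-i$, and $\cT_x,\cT'_y$ are their subtrees. The weight $W(x,y)$ is the product of the factors $\frac s\lambda L_j,\dots,\frac s\lambda L_{i+1}$, evaluated at the successive pairs of trees hanging off the paths to $x$ and $y$. It depends only on the first $j$ levels.

Condition on these levels, and apply Lemma~\ref{lem:vbe} to the subtrees $\cT_x$ and $\cT'_y$, with sets $S=\{x,y\}$. The Mecke formula then gives
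\begin{equation}\label{eq:lin}
\|T_{j-1}\cdots T_iB\|^p\le4\,\dE_0\sum_{x,y}W(x,y)^p|B(\cT_x,\cT'_y)|^p=4\,\|B\|^p\prod_{k=i+1}^jm_k(p).
\end{equation}

\paragraph{Step 3: the remainder.}
Group the terms of $R_d$ according to the sets of root subtrees used by $\fm$. A group with $|\fm|=k$ contains $k!$ terms. Given the first $d+1$ levels, it has mean zero in each of its $2k$ subtrees. Lemma~\ref{lem:vbe}, the Mecke formula and the triangle inequality give
\[
\|R_d\|^p\le\sum_{k\ge2}4^k\frac{\lambda^{2k}}{(k!)^2}\,\|L_{d+1}\|^p\Big(k!\,(s/\lambda)^k\|D_d\|^k\Big)^p
\le\|L_{d+1}\|^p\sum_{k\ge2}\big(4\lambda^{2-p}s^p\|D_d\|^p\big)^k.
\]
Note that $\lambda^{2-p}s^p\le m_{d+1}(p)$, since $\|L_{d+1}\|\ge1$. Therefore
\begin{equation}\label{eq:rem}
m_{d+1}(p)\le1\ \text{ and }\ \|D_d\|\le\tfrac18\quad\Longrightarrow\quad\|R_d\|\le32\|D_d\|^2.
\end{equation}

\paragraph{Step 4: bootstrap.}
Suppose that $m(p)<1$ at $(\lambda_0,s_0)$. Choose $\rho,r$ with $m(p)^{1/p}<\rho<r<1$. Choose $\eps>0$ with $2048\,\eps\le r-\rho$ and $m(p)^{1/p}+8\eps/(1-r)<\rho$. At $(\lambda_0,s_0)$ the martingale $L_d$ converges in $L^p$, so there is $j_0$ such that
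\begin{equation}\label{eq:init}
\|D_{j_0}\|<\eps,\qquad m_{j_0}(p)^{1/p}+\frac{8\eps}{1-r}<\rho.
\end{equation}

Both left sides are continuous in $(\lambda,s)$. Indeed, $\|D_{j_0}\|^p$ and $\|L_{j_0}\|^p$ are countable sums of continuous functions. By H\"older's inequality and \eqref{eq:diag}, their tails outside a finite set $F$ are $O(\dP_0(F^c)^{1-p/2})$, locally uniformly. So \eqref{eq:init} holds on a neighborhood of $(\lambda_0,s_0)$. Fix any parameters in this neighborhood.

We claim that $\|D_j\|\le8\eps r^{j-j_0}$ for all $j\ge j_0$. This holds for $j=j_0$. Assume that it holds for the indices $j_0\le i<j$. Since $\lambda^{2-p}s^p\le m_{j_0}(p)<1$,
\begin{equation}\label{eq:mj}
m_j(p)^{1/p}\le m_{j_0}(p)^{1/p}+\sum_{i=j_0}^{j-1}\|D_i\|<\rho.
\end{equation}
Iterating Step 1 gives
\[
D_j=T_{j-1}\cdots T_{j_0}D_{j_0}+\sum_{i=j_0}^{j-1}T_{j-1}\cdots T_{i+1}R_i.
\]
By \eqref{eq:lin} and \eqref{eq:rem},
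\[
\|D_j\|\le4\eps\rho^{j-j_0}+4\cdot32\cdot64\,\eps^2\sum_{i=j_0}^{j-1}\rho^{j-1-i}r^{i-j_0}
\le\Big(4\eps+\frac{8192\,\eps^2}{r-\rho}\Big)r^{j-j_0}\le8\eps r^{j-j_0}.
\]
This proves the claim. So \eqref{eq:mj} holds for all $j$, and $m(p)\le\rho^p<1$. \qed

\section{Detailed proofs for Section~\ref{sec:graphs}}\label{app:graphs}

\subsection{Proof of Theorem~\ref{thm:algo}}

\paragraph{Running time.}
With high probability, the maximum degree $\Delta$ of $G_\cup$ is $O(\log n/\log\log n)$. All balls of radius $O(d)$ then have $n^{o(1)}$ vertices. Each sum in \eqref{eq:rec} can be computed by dynamic programming over subsets, in $2^\Delta\Delta^{O(1)}=n^{o(1)}$ operations. Steps 1 and 2 thus cost $n^{o(1)}$ operations per pair of vertices.

\paragraph{Disjoint branches do not agree.}
For $t\in\cX_d$, let $\mathrm{int}(t)$ be its number of vertices at depth less than $d$. The first $d$ levels of $\cT$ equal $t$ with probability
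\[
\lambda^{|t|-1}e^{-\lambda\,\mathrm{int}(t)}/|\mathrm{Aut}(t)|.
\]
Fix vertices $i,j,u,v$, and trees $t,t'\in\cX_d$ with at most $n^{1/3}$ vertices. We bound the probability that $\cB_{G_1\setminus\{i\}}(j,d)$ and $\cB_{G_2\setminus\{u\}}(v,d)$ are vertex-disjoint copies of $t$ and $t'$.

There are at most $n^{|t|+|t'|-2}/(|\mathrm{Aut}(t)|\,|\mathrm{Aut}(t')|)$ placements. For each of them, the tree edges must be present. Moreover, each vertex at depth less than $d$ must have no edge, in its own graph, to the vertices outside both trees and outside $\{i,u\}$. These conditions concern distinct pairs of vertices, so their probability is at most
\[
(\lambda/n)^{|t|+|t'|-2}(1-\lambda/n)^{(\mathrm{int}(t)+\mathrm{int}(t'))(n-2n^{1/3}-2)}.
\]
The total is at most $(1+o(1))\dP_0(t,t')$, uniformly in $t,t'$. By Markov's inequality, $\dP_0(L_d\ge n^5)\le n^{-5}$. A union bound over $i,j,u,v$ shows that, with probability $1-O(1/n)$, any two oriented edges that agree have intersecting branches. We work on this event.

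\paragraph{Mismatches.}
Let $Z$ be the set of vertices within distance $7d$, in $G_\cup$, of a cycle of length at most $7d$. The expected number of such cycles is at most $\sum_{k\le7d}(2\lambda)^k$. Hence $|Z|\le n^{o(1)}$ with high probability.

Let $(i,u)$ be an anchor with $i\ne u$. Its branches intersect in pairs. So $u$ is within distance $2d+2$ of $i$, and all six branches lie in $\cB_{G_\cup}(i,3d+3)$. Suppose that this ball is a tree. The path from $i$ to $u$ contains at most one $j_k$ and at most one $v_k$, so for some $k$ it contains neither. The branch of $i\to j_k$ then lies on the far side of $i$ from $u$, and the branch of $u\to v_k$ on the far side of $u$ from $i$. These branches are disjoint, a contradiction. So the ball contains a cycle, and hence one of length at most $6d+7$.

Now consider two paths used in Step 2. If one of their anchors is a mismatch, the previous paragraph shows that both paths lie in $Z$, for $n$ large. If both anchors are correct, the paths have the same endpoints. They then either coincide, or form a cycle of length at most $2d$ and lie in $Z$.

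So every mismatch produced in Step 2 has both coordinates in $Z$. The output therefore has at most $|Z|$ mismatches, and Step 3 deletes no pair $(i,i)$ with $i\notin Z$.

\paragraph{Correct pairs.}
Couple $\cB_{G_\cup}(i,2d+2)$ with the colored Galton--Watson tree. Let $\cT_\cap$ be the component of its root for the common edges. Call a vertex of $\cT_\cap$ \emph{prolific} if it has infinitely many descendants in $\cT_\cap$.

For each $j\in\cT_\cap$, the pair of trees below $j$ has law $\dP_1$. By Corollary~\ref{cor:thr} and Lemma~\ref{lem:finite}, almost surely every prolific $j$ satisfies $\liminf(\lambda s)^{-d}\log L_d>0$ for this pair. Note that $(\lambda s)^d/\log n\to\infty$.

The prolific descendants of a prolific vertex form a Galton--Watson tree whose offspring law is $\Poi(\lambda s\,\theta(\lambda s))$ conditioned to be positive. Almost surely, this tree contains a vertex with at least three children.

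Suppose that the root has two prolific children. Below each of them we find a vertex with three prolific children; call these vertices $a$ and $b$. For $n$ large, $(a,a)$ and $(b,b)$ are anchors, and the path of $\cT_\cap$ from $a$ to $b$ through the root has length at most $d$. So, outside an event of probability $o(1)$, Step 2 produces $(i,i)$ whenever the root has two prolific children.

Finally, fix $r$. For $n$ large, a vertex of the 2-core outside $Z$ is the origin of two otherwise disjoint paths of length $r$ in $G_\cap$. Let $\eps_r$ be the probability that the root of $\cT_\cap$ has two such paths but fewer than two prolific children. The expected number of vertices of the 2-core that are not correctly matched is at most $(\eps_r+o(1))n$. Since $\eps_r\to0$, Markov's inequality concludes. \qed

\subsection{Proof of Theorem~\ref{thm:opt}}

We treat a deterministic estimator. For a randomized one, apply \eqref{eq:switch} below conditionally on its internal randomness.

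For $\omega=(G_1,G_2,\sigma)$, let $G_\cap(\omega)$ be the graph of the edges of $G_1$ that $\sigma$ maps to edges of $G_2$. For fixed $G_1,G_2$, the probability of $\omega$ is proportional to $\rho^{|E(G_\cap(\omega))|}$, where
\[
\rho=\frac{(\lambda s/n)(1-\lambda(2-s)/n)}{(\lambda(1-s)/n)^2}=\Theta(n).
\]

Fix $k$. Call a set of vertices \emph{small} if it has at most $k$ elements, induces a tree in $G_\cap$, and all its elements have degree at most $k$ in $G_1$. Call $i$ \emph{loose} if it belongs to a small set $C$ that is left by at most one edge of $G_\cap$.

A root with at most one prolific child is loose for all large $k$. So with high probability, at most $(\kappa(\lambda s)+\eps_k+o(1))n$ vertices are not loose, where $\eps_k\to0$. There is also $a_k>0$ such that the following event $\Omega_k$ has probability $1-o(1)$: every tree with at most $k$ vertices is isomorphic to at least $a_kn+1$ small connected components of $G_\cap$.

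Fix $i$. Let $\omega\in\Omega_k$ be such that $i$ is loose, with set $C$, and the estimator outputs $(i,u)$ with $u=\sigma(i)$. For each small component $\widetilde C\ne C$ isomorphic to $C$, choose an isomorphism. Let $\iota$ be the involution that exchanges $C$ and $\widetilde C$ along it and fixes the other vertices. Put $\omega'=(G_1,G_2,\sigma\circ\iota)$.

All edges of $G_\cap(\omega)$ belong to $G_\cap(\omega')$, except possibly the one leaving $C$. Thus $\dP(\omega)\le\rho\,\dP(\omega')$ for $n$ large. The output of the estimator is unchanged, and in $\omega'$ the pair $(i,u)$ is a mismatch.

Conversely, $\omega'$ determines the output $u$, and hence the vertex $\iota(i)=(\sigma\circ\iota)^{-1}(u)$. The sets $C\ni i$ and $\widetilde C\ni\iota(i)$ are connected in $G_1$, and have at most $k$ vertices, all of degree at most $k$. So each $\omega'$ arises from at most $N_k$ pairs $(\omega,\widetilde C)$, for a constant $N_k$. Double counting gives
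\begin{equation}\label{eq:switch}
a_kn\;\dP\big(\Omega_k,\ i\text{ is loose and correctly matched}\big)\le\rho N_k\,\dP\big(i\text{ is mismatched}\big).
\end{equation}

Sum over $i$. The expected number of mismatches is $o(n)$ and $\rho=O(n)$. So the expected number of loose vertices that are correctly matched is $o(n)$. With high probability, the estimator therefore has at most $(\kappa(\lambda s)+\eps_k+o(1))n$ correct pairs. Letting $k\to\infty$ completes the proof. \qed

\end{document}
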